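\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,xcolor,ytableau,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\definecolor{gray}{RGB}{230,230,230}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\ytableausetup{centertableaux,boxsize=1.2em}

\title{Diophantine properties of checkerboard style\\ Schur multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
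Bachmann and Yamasaki showed that the Schur multiple zeta values of staircase shape, filled alternately with $1$ and $3$, are Hankel determinants in the numbers $\zeta(4n+3)$. We prove that infinitely many of these determinants lie outside any given number field. We bound their number from below and give a measure for their simultaneous approximation. Behind this is an arithmetic form of H\"older's theorem: the generating series of the zeta values in a residue class containing odd integers satisfies no algebraic differential equation, even if arbitrary formal power series over $\Q$ are allowed as coefficients. We also show that the values $\zeta(3,\{1,3\}^n)$ with $n\le N$, and several other families of ribbons, span a $\Q$-vector space of dimension at least a power of $N$.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 11J72, 11J82, 11M32, 12H05.
\end{abstract}

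\section{Introduction}

This paper is about the arithmetic nature of checkerboard style Schur multiple zeta values. A Schur multiple zeta value \cite{NPY} is a series over the semi-standard Young tableaux of a given shape. Columns give multiple zeta values and rows give multiple zeta-star values. Bachmann and Yamasaki \cite{BY} found that the shapes filled alternately with $1$ and $3$ lead to odd single zeta values. Let $Z(N)$ be the value attached to the staircase with $N$ rows. Then
\[
Z(1)=\zeta(3),\qquad
Z(2)=\zeta\left(\ {\footnotesize\begin{ytableau}1&*(gray)3\\ *(gray)3\end{ytableau}}\ \right)=\frac{\zeta(7)}4,\qquad
Z(3)=\zeta\left(\ {\footnotesize\begin{ytableau}*(gray)3&1&*(gray)3\\1&*(gray)3\\ *(gray)3\end{ytableau}}\ \right)
=\frac1{16}\begin{vmatrix}\zeta(3)&\zeta(7)\\ \zeta(7)&\zeta(11)\end{vmatrix},
\]
and every $Z(N)$ is a Hankel determinant of this kind. Bachmann and Charlton \cite{BC} then proved that all checkerboard values with entries $1$ and $3$ belong to $\Q[\pi^4,\zeta(3),\zeta(5),\dots]$.

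It is known that $\zeta(3)$ and $\zeta(5)$ are irrational \cite{Apery,Fauzan}. The odd zeta values span a $\Q$-vector space of infinite dimension \cite{BR}, and quantitative refinements are given in \cite{Fischler,FLSZ}. These results do not apply to the $Z(N)$, for two reasons. The number $Z(N)$ is a polynomial of growing degree in zeta values, and only the class $3$ modulo $4$ occurs in it. Hankel determinants of zeta values were studied by Monien \cite{Monien} and, for arithmetic progressions, by Haynes and Zudilin \cite{HZ}. The latter used their decay to bound from below the denominators that these zeta values would have if they were rational. Our first result concerns the determinants themselves.

\begin{thm}\label{thm:stairs}
Put $s_N=\dfrac{\log N}{500\log\log N}$.
\begin{enumerate}[i)]
\item Let $K\subset\C$ be a number field. For all large $N$, more than $s_N$ of the numbers $Z(1),\dots,Z(N)$ lie outside $K$.
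\item For all large $N$ there is a $q_0(N)$ with the following property. If $I\subset\{1,\dots,N\}$ has at least $N-s_N$ elements, then
\[
\max_{n\in I}\Bigl|Z(n)-\frac{p_n}q\Bigr|>q^{-N^3}
\qquad\text{for all integers $p_n$ and $q\ge q_0(N)$.}
\]
\end{enumerate}
\end{thm}

Euler's identity $(n+\frac12)\zeta(2n)=\sum_{k=1}^{n-1}\zeta(2k)\zeta(2n-2k)$, valid for $n\geq2$, is a Riccati equation for the generating series of the even zeta values. By H\"older's theorem \cite{Holder}, the generating series of the odd zeta values satisfies no algebraic differential equation over $\C(z)$. That statement is compatible with all odd zeta values being rational. We replace $\C(z)$ by the compositum
\[
\FF=\C\cdot\Q((z))\subset\C((z)).
\]
This field contains every formal series whose coefficients span a finite-dimensional $\Q$-vector space.

\begin{thm}\label{thm:holder}
Let $c\colon\Z\to\overline\Q$ be periodic and non-zero at some odd integer. Then the series
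\[
F_c(z)=\sum_{k\ge2}c(k)\zeta(k)z^{k-1}
\]
satisfies no algebraic differential equation with coefficients in $\FF$.
\end{thm}

Thus the numbers $\zeta(4n+3)$ obey no convolution identity of Euler's kind, whatever rational sequences are admitted as further factors in the convolutions. Theorem~\ref{thm:dimension} is a quantitative version, and it has the following consequence for ribbons. The notation is recalled in Section~\ref{sec:checker}.

\begin{thm}\label{thm:ribbons}
Let $(a_n)_{n\ge1}$ be one of the sequences
\[
A(n),\quad B(n),\quad \zeta(3,\{1,3\}^n),\quad \zeta^\star(3,\{1,3\}^n),\quad L(n),\quad L^\star(n),\quad \zeta(1,3;(2p+1,1^{2n})),
\]
where $p\ge0$ is fixed. Then there is an $\varepsilon>0$ such that $a_1,\dots,a_N$ span a $\Q$-vector space of dimension at least $N^\varepsilon$ for all large $N$.
\end{thm}

All three theorems come from one approximation result, Theorem~\ref{thm:key}. The series $F_c$ is a sum of digamma functions of $z$, $\xi z$, $\xi^2z,\dots$ for a root of unity $\xi$, and their difference equations have different steps. We therefore regard $F_c$ as the restriction to an irrational line of a function of several variables, which has a difference equation for every lattice translation. By H\"older's argument, the derivatives of this function give very many independent monomials, so the box principle produces an extremely small combination of them. If these monomials had small rank over $\Q((z))$ on the line, then a small determinant, formed from the translates of this combination, would violate Liouville's inequality.

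Several ingredients are classical. Expanding along an irrational direction at lattice points goes back to Gel'fond and Baker, binomial polynomials to Fel'dman, and the form of the auxiliary function to Waldschmidt; see \cite{Waldschmidt}. We use Philippon's zero estimate \cite{Philippon}. It is essential that the denominators of the first $M$ Taylor coefficients of a binomial polynomial cost only a factor $\log M$ in the exponent. Fischler \cite{Fischler} exploited this saving for zeta values.

A very recent preprint \cite{Xiang} states, on the basis of theorems in a formal library, that $\pi$ and the odd zeta values are algebraically independent. We have not checked this and do not use it. If it is correct, it supersedes our irrationality and independence statements. Algebraic independence alone does not give the inequalities in Theorem~\ref{thm:stairs}~ii), Theorem~\ref{thm:key} and Theorem~\ref{thm:measure}.

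\section{Checkerboard values and their generating series}\label{sec:checker}

\subsection{Notations}
We write $\N=\{1,2,\dots\}$, and $\ord$ denotes the order of a series at $z=0$. A series is \emph{differentially algebraic} if it satisfies a non-trivial algebraic differential equation over $\FF$. Such series form a subfield of $\C((z))$.

Let $K\subset\C$ be a number field. A finite family of elements of $K$ has \emph{size at most $\sigma$} if there is a positive integer $q\le e^\sigma$ such that, for each member $\alpha$, the number $q\alpha$ is an algebraic integer whose conjugates all have absolute value at most $e^\sigma$. Taking the norm gives Liouville's inequality
\begin{equation}\label{eq:liouville}
|\alpha|\ge e^{-[K:\Q]\sigma}\qquad\text{if $\alpha\ne0$ has size at most $\sigma$.}
\end{equation}
The \emph{$M$-size} of a finite family in $K[[z]]$ is the size of the family of all its coefficients of $z^0,\dots,z^{M-1}$. If two families have $M$-sizes at most $\sigma$ and $\sigma'$, then the family of their products has $M$-size at most $\sigma+\sigma'+\log M$.

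\subsection{Checkerboard values with entries $1$ and $3$}
For a skew shape $\lambda/\mu$ put
\[
\zeta(1,3;\lambda/\mu)=\sum_{(m_{i,j})}\ \prod_{(i,j)}m_{i,j}^{-k_{i,j}} .
\]
The sum is over the semi-standard tableaux of shape $\lambda/\mu$. The exponents $k_{i,j}\in\{1,3\}$ alternate with the parity of $i-j$, and we consider only shapes for which all corners can be given the exponent $3$. These series converge and are positive. We collect the evaluations from \cite{BY} that we need.

The two zigzag ribbons $A(n)$ and $B(n)$ with $2n+1$ boxes satisfy \cite[Theorem 3.5]{BY}
\[
A(n)=2\cdot4^{-n}\zeta(4n+1)\quad(n\ge1),\qquad B(n)=4^{-n}\zeta(4n+3)\quad(n\ge0).
\]
For the stairs $Z(N)=\zeta(1,3;(N,N-1,\dots,1))$ one has \cite[Theorem 4.4]{BY}
\begin{equation}\label{eq:hankel}
Z(2k-1)=\det\bigl(B(i+j-2)\bigr)_{1\le i,j\le k},\qquad
Z(2k)=\det\bigl(B(i+j-1)\bigr)_{1\le i,j\le k}.
\end{equation}
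Define
\[
E(z)=\sum_{n\ge1}\zeta(2n+1)z^{2n}=\frac12\sum_{k\ge1}\Bigl(\frac1{k-z}+\frac1{k+z}-\frac2k\Bigr).
\]
This is an even meromorphic function with simple poles at the non-zero integers, and
\begin{equation}\label{eq:diff}
E(z+1)-E(z)=-\frac12\Bigl(\frac1z+\frac1{z+1}\Bigr).
\end{equation}
The two families of ribbons correspond to the series
\[
F_A(z)=\sum_{n\ge1}\zeta(4n+1)z^{4n}=\frac{E(z)+E(iz)}2,\qquad
F_B(z)=\sum_{n\ge0}\zeta(4n+3)z^{4n+2}=\frac{E(z)-E(iz)}2 .
\]
Put $w=-4z^4$. From the proofs of Lemma 3.3 and Theorem 3.4 in \cite{BY} we have
\[
Y(z)=\sum_{n\ge0}\zeta(\{1,3\}^n)w^n=\frac{\sin\pi z\,\sinh\pi z}{(\pi z)^2},\qquad
Y^\star(z)=\sum_{n\ge0}\zeta^\star(\{1,3\}^n)w^n=\frac{Y(z)}{Y((1+i)z)} .
\]
Let $L(n)=\zeta(1,3;(2^{2n})/(1^{2n-1}))$, and let $L^\star(n)$ be the value for the conjugate shape. Then \cite[Corollary 3.6]{BY} reads
\begin{equation}\label{eq:ribbons}
\sum_{n\ge0}\zeta(3,\{1,3\}^n)w^n=z^{-2}YF_B,\qquad \sum_{n\ge1}L(n)w^n=-2YF_A,
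\end{equation}
and the same formulas hold with $\zeta^\star$, $L^\star$ and $Y^\star$. The first one is due to Bowman and Bradley \cite{BB}. For hooks, \cite[Proposition 3.8]{BY} gives
\begin{equation}\label{eq:hooks}
\sum_{n\ge0}\zeta(1,3;(2p+1,1^{2n}))w^n
=Y\sum_{k=0}^p\frac{\zeta^\star(\{1,3\}^{p-k})}{w^k}\Bigl(z^{-2}F_B-\sum_{0\le l<k}\zeta(4l+3)z^{4l}\Bigr).
\end{equation}

\section{Zeta values in a residue class}

In this section we fix $r\in\N$, put $\xi=e^{\pi i/r}$ and $d=[\Q(\xi):\Q]$, and fix a number field $K\subset\C$ containing $\xi$. We consider a series
\begin{equation}\label{eq:F}
F(z)=\sum_{a=0}^{r-1}c_aE(\xi^az),\qquad c_a\in K,\quad c_0\ne0 .
\end{equation}
For $F_A$ and $F_B$ we have $r=d=2$. For $\nu=(\nu_0,\dots,\nu_{m-1})\in\Z_{\ge0}^m$ we write $|\nu|=\sum\nu_p$ and $F^\nu=\prod_{p<m}(F^{(p)})^{\nu_p}$. Given $m,D\in\N$, we set
\[
T=\binom{m+D}{m},\qquad M=T^{d+2},
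\]
so that $T$ is the number of $\nu$ with $|\nu|\le D$. The next theorem says that the monomials $F^\nu$ cannot be generated over $K[[z]]$ by few series, not even approximately.

\begin{thm}\label{thm:key}
There is a constant $C=C(F,K)$ with the following property. Let $m,D,t\in\N$ satisfy
\begin{equation}\label{eq:cond}
C\,t\,mD\log T\le T^{1/(d+1)},
\end{equation}
and let $h\in\N$ be large in terms of $F,K,m,D$. Then there are no series $b_1,\dots,b_t\in\C[[z]]$ and $g_{\nu,l}\in K[[z]]$ $(|\nu|\le D,\ 1\le l\le t)$ such that
\begin{enumerate}[i)]
\item $b_1=1$ and $(g_{0,1},\dots,g_{0,t})=(1,0,\dots,0)$;
\item the family $(g_{\nu,l})$ has $M$-size at most $h$;
\item for every $\nu$, the coefficients of $z^0,\dots,z^{M-1}$ in $F^\nu-\sum_lg_{\nu,l}b_l$ have absolute value at most $e^{-Th}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:rank}
Let $\tilde F\in\C[[z]]$ satisfy $\tilde F\equiv F\pmod{z^{M+m}}$. Then the series $\tilde F^\nu$ with $|\nu|\le D$ span a $K((z))$-vector space of dimension greater than $T^{1/(d+1)}/(CmD\log T)$.
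\end{cor}

\begin{proof}
Let $t$ be this dimension. The $\tilde F^\nu$ generate a free $K[[z]]$-submodule of $\C[[z]]$ of rank $t$. Its element $1$ is not divisible by $z$, so it has a basis $b_1=1,b_2,\dots,b_t$. Let $g_{\nu,l}$ be the coordinates of $\tilde F^\nu$. Then i)--iii) hold for all large $h$, because the coefficients in iii) vanish. Hence \eqref{eq:cond} fails.
\end{proof}

\subsection{Passing to several variables}
Let $x=(x_1,\dots,x_d)$ and $\omega=(1,\xi,\dots,\xi^{d-1})$. For $0\le a<r$ there is a unique linear form $\lambda_a(x)$ with integer coefficients and $\lambda_a(\omega)=\xi^a$. We have $\lambda_0=x_1$. For $a>0$ the number $\xi^a$ is not real, so $\lambda_a$ involves one of $x_2,\dots,x_d$. Define
\[
H_p(x)=\sum_{a=0}^{r-1}c_a\xi^{ap}E^{(p)}(\lambda_a(x)),\qquad\text{so that}\qquad H_p(\omega z)=F^{(p)}(z).
\]
For $b\in\Z$ put $\rho_b(u)=E(u+b)-E(u)$. By \eqref{eq:diff}, this is a sum of $2|b|$ terms $\pm\frac12(u+v)^{-1}$ with integers $v$ between $0$ and $b$. For $j\in\Z^d$ we obtain
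\begin{equation}\label{eq:eta}
H_p(x+j)=H_p(x)+\eta_{p,j}(x),\qquad
\eta_{p,j}(x)=\sum_{a=0}^{r-1}c_a\xi^{ap}\rho^{(p)}_{\lambda_a(j)}(\lambda_a(x))\in K(x).
\end{equation}
Therefore $\Z^d$ acts on the ring $K(x)[y]=K(x)[y_0,\dots,y_{m-1}]$ by the automorphisms
\[
\tau_j\colon\ x\longmapsto x+j,\qquad y_p\longmapsto y_p+\eta_{p,j}(x).
\]
We write $\mathbf e=(1,0,\dots,0)\in\Z^d$ and $\tau=\tau_{\mathbf e}$. The following lemma is H\"older's argument in our setting.

\begin{lemma}\label{lem:holder}
Every non-zero $K(x)$-subspace of $K(x)[y]$ which is stable under $\tau$ contains $1$.
\end{lemma}

\begin{proof}
Order the monomials in $y$ by degree and then lexicographically. Take a non-zero $P$ in the subspace with the smallest possible leading monomial and with leading coefficient $1$. The difference $\tau P-P$ involves only smaller monomials, so $\tau P=P$.

Suppose that $P\ne1$. The operators $\partial/\partial y_p$ commute with $\tau$. A suitable derivative of $P$ is therefore a $\tau$-invariant polynomial $\beta+\sum_p\beta_py_p$ in which not all $\beta_p$ vanish. Invariance means that
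\[
\beta_p\in K(x_2,\dots,x_d)\qquad\text{and}\qquad \sum_p\beta_p\eta_{p,\mathbf e}=\beta-\tau\beta .
\]
Regard both sides as rational functions of $x_1$ over $K(x_2,\dots,x_d)$. For a given $p$, add up the coefficients of $(x_1-v)^{-p-1}$ in their Laurent expansions at all $v\in\Z$. On the right the result is $0$. On the left, the terms of \eqref{eq:eta} with $a>0$ have no poles at $x_1\in\Z$, so by \eqref{eq:diff} the result is $(-1)^{p+1}p!\,c_0\beta_p$. Hence all $\beta_p$ vanish, a contradiction.
\end{proof}

\subsection{Three lemmas}

\begin{lemma}\label{lem:binom}
Fix $\kappa\in\N$ and an integer $M\ge2$. For large $h\in\N$, the polynomials $\binom{z+b}{n}$ with $b,n\in\Z$, $|b|\le\kappa h$ and $0\le n\le\kappa h$ form a family of $M$-size at most $(\log M+5)\kappa h$.
\end{lemma}

\begin{proof}
Put $N=\kappa h$ and $\ell_N=\lcm(1,\dots,N)$. The coefficient of $z^k$ in $\binom{z+b}n$ is the coefficient of $u^n$ in $(1+u)^b\log^k(1+u)/k!$. For $k<M$, both $M!\,\ell_N^M$ and $N!$ are therefore common denominators, and so is their greatest common divisor $q$. We use the first of them at the primes $p\le N/M$ and the second at the remaining primes. The prime number theorem gives
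\[
\log q\le\log M!+\sum_{p\le N/M}M\log N+\sum_{N/M<p\le N}\frac{N\log p}{p-1}=(1+\log M+o(1))N .
\]
On $|z|=1$ we have $|\binom{z+b}{n}|\le2^{|b|+n+1}\le2^{2N+1}$, and this bounds the coefficients.
\end{proof}

We use Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Philippon} for the additive group $\C^d$ in the following form. Let $\Sigma\subset\C^d$ be a finite set containing $0$, and let $S\in\N$. Let $\Delta\neq0$ be a polynomial of degree at most $n$, where $n\ge1$, such that $\ord\Delta(j+\omega z)>dS$ whenever $j$ is a sum of $d$ elements of $\Sigma$. Then there is a linear subspace $G\subset\C^d$ of codimension $k\ge1$ with
\begin{equation}\label{eq:philippon}
(S+1)^\epsilon\cdot\#\bigl((\Sigma+G)/G\bigr)\le C_d\,n^k .
\end{equation}
Here $\epsilon=0$ if $\omega\in G$, $\epsilon=1$ otherwise, and $C_d$ depends only on $d$.

\begin{lemma}\label{lem:zero}
Let $R\in\N$, and let $h$ be large in terms of $R$ and $d$. For every non-zero $\Delta\in\C[x]$ of degree at most $Rh$ there is a $j\in\{0,\dots,h\}^d$ with $\ord\Delta(j+\omega z)=O_d(R^d)$.
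\end{lemma}

\begin{proof}
Take $\Sigma=\{0,\dots,\lfloor h/d\rfloor\}^d$ and $S=\lceil C_d(dR)^d\rceil$, and suppose that all the orders exceed $dS$. Then \eqref{eq:philippon} holds with $n=Rh$. Let $k'\ge k$ be the rank of the image of $\Z^d$ in $\C^d/G$. Since $k'$ of the standard basis vectors have $\Z$-independent images, we have $\#((\Sigma+G)/G)\ge(h/d)^{k'}$.

If $\omega\notin G$, this gives $S+1\le C_d(dR)^k$, contrary to the choice of $S$. If $\omega\in G$, then $G$ is not defined over $\Q$, because the coordinates of $\omega$ are linearly independent over $\Q$. So $k'\ge k+1$, and \eqref{eq:philippon} fails for large $h$.
\end{proof}

The last lemma provides a determinant whose order is at most $t$, however large $T$ and $M$ are.

\begin{lemma}\label{lem:minor}
Let $\Gamma$ be a matrix over $K[[z]]$ with $t$ columns, whose rows generate a $K[[z]]$-module containing $(z^\mu,0,\dots,0)$. Let $b_1=1,b_2,\dots,b_t\in\C[[z]]$, and let $\Gamma^*$ arise from $\Gamma$ by replacing the first column by $\Gamma\cdot{}^{\mathrm t}(b_1,\dots,b_t)$. Then there are an integer $0\le v<t(\mu+1)$ and a minor $\Theta$ of $\Gamma$ involving the first column, such that the coefficient of $z^v$ in $\Theta$ is non-zero and equals the coefficient of $z^v$ in the corresponding minor $\Theta^*$ of $\Gamma^*$.
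\end{lemma}

\begin{proof}
Let $\Gamma'$ be $\Gamma$ without its first column. Denote by $v_k$ and $v'_k$ the least order of a $k\times k$ minor of $\Gamma$ and of $\Gamma'$. Here $v_0=v_0'=0$, and the value is $\infty$ if there is no non-zero minor. By the Smith normal form, the image of the row module of $\Gamma$ modulo $z^{\mu+1}$ has dimension $\max_{k\ge0}(k(\mu+1)-v_k)$ over $K$. The analogous formula holds for $\Gamma'$.

Forgetting the first coordinate maps the first image onto the second and kills the non-zero element $(z^\mu,0,\dots,0)$. So the first maximum is strictly larger than the second. For a $k$ which attains it, we get
\[
1\le k\le t,\qquad v_k<k(\mu+1),\qquad v_k<v'_k .
\]
Let $\Theta$ be a $k\times k$ minor of order $v=v_k$. It involves the first column because $v<v'_k$. The difference $\Theta^*-\Theta$ is a $\C[[z]]$-linear combination of $k\times k$ minors of $\Gamma'$, and hence has order greater than $v$.
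\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
Suppose that $b_l$ and $g_{\nu,l}$ exist. The constants $C_1,C_2$ and all implied constants depend only on $F$ and $K$. We take $C$ large compared with them, which by \eqref{eq:cond} also makes $T$ large. Throughout, $h$ is large in terms of $F,K,m,D$.

\medskip\noindent\emph{Step 1: a small function.}
Let $X=9h\max_a\|\lambda_a\|$, where $\|\lambda_a\|$ is the sum of the absolute values of the coefficients of $\lambda_a$. Put
\[
W(u)=\binom{u+X}{2X+1}=\frac1{(2X+1)!}\prod_{|v|\le X}(u+v),\qquad
\Omega(x)=\prod_{a=0}^{r-1}W(\lambda_a(x))^m .
\]
For $p<m$ the function $W^mE^{(p)}$ is holomorphic on $|u|\le X+\frac12$. On the boundary of this disc we have $|W|\le e^{2X+1}$, and $|E^{(p)}|$ is at most $X^2$ times a constant depending on $m$. Hence $\Omega$ and $\Omega H_p$ are holomorphic and bounded by $e^{O(mh)}$ on the polydisc $\max|x_i|\le9h$. On this polydisc, the $Th^d$ functions
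\begin{equation}\label{eq:basis}
\Omega(x)^D\prod_{i=1}^d\binom{x_i}{n_i}\prod_{p<m}H_p(x)^{\nu_p}\qquad(0\le n_i<h,\ |\nu|\le D)
\end{equation}
are therefore holomorphic. Any linear combination of them with coefficients of absolute value at most $e^h$ is bounded there by $e^{C_1mDh}$.

Put $Q=\lfloor h(T/4)^{1/(d+1)}\rfloor$. By \eqref{eq:cond},
\begin{equation}\label{eq:Q}
\tfrac14\,C\,t\,mDh\log T\le Q\le\tfrac14\,Th ,
\end{equation}
and in particular $C_1mDh\le Q/5$. Consider the combinations of the functions \eqref{eq:basis} with integer coefficients in $[0,e^h]$. There are more than $e^{Th^{d+1}}\ge e^{4Q^{d+1}}$ choices. Expand each combination in powers of $x/(9h)$. By Cauchy's inequality the coefficients are bounded by $e^{Q/5}$, and at most $Q^d$ of them belong to monomials of degree less than $Q$. The interval $[-e^{Q/5},e^{Q/5}]$ is covered by at most $e^{2Q}$ intervals of length $e^{-Q}$. Applied to the real and imaginary parts of these coefficients, this gives at most $e^{4Q^{d+1}}$ boxes, so two choices fall into the same box.

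Their difference defines a non-zero polynomial
\[
P(x,y)=\sum_{n,\nu}P_{n,\nu}\prod_{i=1}^d\binom{x_i}{n_i}\,y^\nu,\qquad P_{n,\nu}\in\Z,\quad|P_{n,\nu}|\le e^h .
\]
On $\max|x_i|\le3h$, the function $\Phi=\Omega^DP(x,H_0,\dots,H_{m-1})$ satisfies
\begin{equation}\label{eq:small}
|\Phi(x)|\le2\Bigl(\frac32\Bigr)^de^{-Q}+e^{Q/5}\sum_{k\ge Q}(k+1)^d3^{-k}\le e^{-2Q/3}.
\end{equation}

\medskip\noindent\emph{Step 2: expansions at lattice points.}
For $j\in\{0,\dots,2h\}^d$ define $f_{j,\nu}(z)$ by
\begin{equation}\label{eq:f}
\Omega(j+\omega z)^D\,(\tau_jP)(\omega z,y)=\sum_{|\nu|\le D}f_{j,\nu}(z)\,y^\nu .
\end{equation}
By \eqref{eq:eta} we have $\Phi(j+\omega z)=\sum_\nu f_{j,\nu}F^\nu$. We claim that the $f_{j,\nu}$ are polynomials, and that together they have $M$-size $O(mDh\log T)$.

With $\Omega=\Omega(j+\omega z)$, the left side of \eqref{eq:f} equals
\[
\sum_{n,\nu}P_{n,\nu}\prod_{i=1}^d\binom{j_i+\omega_iz}{n_i}\cdot\Omega^{D-|\nu|}\prod_{p<m}\bigl(\Omega y_p+\Omega\,\eta_{p,j}(\omega z)\bigr)^{\nu_p}.
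\]
Here $\Omega$ is a product of $rm$ factors $W(u+b)$ with $u=\xi^az$ and $b=\lambda_a(j)$, so that $|b|\le X$. Since $p+1\le m$, the function $\Omega\,\eta_{p,j}(\omega z)$ is a sum of $O(h)$ terms of the following form: a constant from a finite set independent of $h$, times a product of $rm$ factors. Each factor is either $W(u+b)$ or
\[
\frac{W(u+b)}{u+v}=\frac{N_1!\,N_2!}{(2X+1)!}\binom{u+b+X}{N_1}\binom{u+v-1}{N_2},
\]
where $v$ lies between $0$ and $b$, $N_1=X+b-v$ and $N_2=X-b+v$. The rational number in front equals $\int_0^1s^{N_1}(1-s)^{N_2}\,ds$. It is at most $1$, and its denominator divides $\lcm(1,\dots,2X+1)=e^{O(h)}$. By Lemma~\ref{lem:binom}, all these factors together have $M$-size $O(h\log M)=O(h\log T)$. Each term of $f_{j,\nu}$ has $O(mD)$ factors, and the number of terms is polynomial in $h$. This proves the claim.

Now put
\[
\Gamma_{j,l}=\sum_\nu f_{j,\nu}\,g_{\nu,l}\in K[[z]],\qquad \varphi_j=\sum_{l=1}^t\Gamma_{j,l}\,b_l\in\C[[z]].
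\]
By ii), the families $(f_{j,\nu})$ and $(\Gamma_{j,l})$ have $M$-size at most
\[
\sigma=C_2\,mDh\log T,
\]
and $\sigma\le Q$ by \eqref{eq:Q}. For $|z|\le1$ the point $j+\omega z$ lies in the polydisc of \eqref{eq:small}, so the Taylor coefficients of $\Phi(j+\omega z)$ are bounded by $e^{-2Q/3}$. By iii), the first $M$ of them differ from those of $\varphi_j$ by at most $TMe^{\sigma-Th}$. Hence
\begin{equation}\label{eq:phi}
\text{the coefficients of $z^0,\dots,z^{M-1}$ in $\varphi_j$ have absolute value at most $e^{-Q/2}$.}
\end{equation}

\medskip\noindent\emph{Step 3: the translates generate a power of $z$.}
The $K(x)$-span of all $\tau^sP$ with $s\ge0$ is stable under $\tau$ and has dimension at most $T$. It is therefore spanned by those with $s<T$, and it contains $1$ by Lemma~\ref{lem:holder}. The polynomials $\tau^sy^\nu$ with $s<T$ and $|\nu|\le D$ have a common denominator in $K[x]$ which does not depend on $h$. After multiplication by it, the coefficients of the $\tau^sP$ are polynomials in $x$ of degree at most $2dh$. Choosing a basis among them and applying Cramer's rule, we get
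\begin{equation}\label{eq:cramer}
\Delta(x)=\sum_{s=0}^{T-1}R_s(x)\,(\tau^sP)(x,y),\qquad R_s,\Delta\in K[x],\quad\Delta\ne0,\quad\deg\Delta\le2dTh .
\end{equation}
By Lemma~\ref{lem:zero} there is a $j\in\{0,\dots,h\}^d$ with $\ord\Delta(j+\omega z)=O(T^d)$. Put $j_s=j+s\mathbf e\in\{0,\dots,2h\}^d$. We apply $\tau_j$ to \eqref{eq:cramer} and set $x=\omega z$, which is allowed because the denominators are products of factors $\lambda_a(x)+v$. This gives
\[
\Delta(j+\omega z)=\sum_{s=0}^{T-1}\frac{R_s(j+\omega z)}{\Omega(j_s+\omega z)^D}\sum_\nu f_{j_s,\nu}(z)\,y^\nu .
\]
Apply the $K((z))$-linear map $y^\nu\mapsto(g_{\nu,1},\dots,g_{\nu,t})$. By i) it sends $1$ to $(1,0,\dots,0)$. Each $\Omega(j_s+\omega z)$ has order exactly $rm$. So the rows of the matrix $\Gamma=(\Gamma_{j_s,l})_{0\le s<T,\,1\le l\le t}$ generate a $K[[z]]$-module containing $(z^\mu,0,\dots,0)$, where
\[
\mu=rmD+\ord\Delta(j+\omega z)=O(T^d).
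\]
As $t\le T$ and $T$ is large, we have $t(\mu+1)\le T^{d+2}=M$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $\beta\ne0$ be the coefficient of $z^v$ given by Lemma~\ref{lem:minor}. We have $v<M$. As a coefficient of $\Theta$, which is a determinant with at most $t$ rows, $\beta$ has size at most $2t\sigma$. It is also a coefficient of $\Theta^*$, whose first column consists of series $\varphi_{j_s}$. From \eqref{eq:liouville} and \eqref{eq:phi} we obtain
\[
e^{-2[K:\Q]t\sigma}\le|\beta|\le e^{2t\sigma-Q/2}.
\]
Thus $Q\le4([K:\Q]+1)C_2\,t\,mDh\log T$. For large $C$ this contradicts \eqref{eq:Q}.\qed

\section{Ribbons}

The generating series in \eqref{eq:ribbons} and \eqref{eq:hooks} have the form $UF+V$ with differentially algebraic $U$ and $V$. We treat all such series at once.

\begin{thm}\label{thm:dimension}
Let $F_c$ be as in Theorem~\ref{thm:holder}, and let $U,V\in\C((z))$ be differentially algebraic over $\FF$, with $U\ne0$. Then there is an $\varepsilon>0$ such that, for all large $N$, the coefficients of the $z^k$ with $k\le N$ in $UF_c+V$ span a $\Q$-vector space of dimension at least $N^\varepsilon$.
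\end{thm}

\begin{lemma}\label{lem:algebra}
Let $K\subset\C$ be a number field. Any finite set of differentially algebraic series lies in a finitely generated $K((z))$-subalgebra of $\C((z))$ which is stable under $d/dz$.
\end{lemma}

\begin{proof}
It suffices to treat one series $f$. Choose a non-trivial equation $R(f,\dots,f^{(k)})=0$ over $\FF$, first with $k$ minimal and then of minimal degree in the last variable $y_k$. Then $S=(\partial R/\partial y_k)(f,\dots,f^{(k)})$ is non-zero. After clearing denominators, the coefficients of $R$ lie in $K((z))[\theta_1,\dots,\theta_n]$ for some $\theta_i\in\C$. Differentiating the equation shows that $f^{(k+1)}$ lies in
\[
K((z))[\theta_1,\dots,\theta_n,f,\dots,f^{(k)},1/S].
\]
Hence this algebra is stable under $d/dz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Let $2r$ be a period of $c$, and put $\xi=e^{\pi i/r}$. The part of $F_c$ with even $k$ is a $\C(z)$-linear combination of $1$ and the functions $\cot(\pi\xi^az)$. It is differentially algebraic and can be absorbed into $V$. Finite Fourier expansion gives $c(2n+1)=\sum_{a<r}c_a\xi^{2an}$ with algebraic $c_a$, not all zero. So the part with odd $k$ is $F=\sum_ac_aE(\xi^az)$.

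The substitution $z\mapsto\xi z$ preserves $\FF$ and permutes the $c_a$ cyclically. Each of its powers changes the dimension in question by a factor of at most $d$. We may therefore assume that $F$ has the form \eqref{eq:F} for some number field $K$.

By Lemma~\ref{lem:algebra} there is an algebra $K((z))[u_1,\dots,u_k]$, stable under $d/dz$, with $u_1=1/U$ and $u_2=V/U$. Let $\cA_n$ be the $K((z))$-span of the monomials of degree at most $n$ in the $u_i$. Then $\dim\cA_n\le(n+1)^k$. There is a $\kappa\in\N$ such that $d/dz$ maps $\cA_n$ into $\cA_{n+\kappa}$ for all $n$.

Let $\theta_1,\dots,\theta_s$ be a basis of the $\Q$-vector space in the theorem, and put $\theta_0=1$. Then $UF+V\equiv\sum_{i=1}^s\theta_i\psi_i\pmod{z^{N+1}}$ with $\psi_i\in\Q((z))$. The series
\[
\tilde F=u_1\sum_{i=1}^s\theta_i\psi_i-u_2\in\sum_{i=0}^s\theta_i\cA_1
\]
is congruent to $F$ modulo $z^{N+1-\ord U}$. For $p<m$ we have $\tilde F^{(p)}\in\sum_i\theta_i\cA_{\kappa m}$. So the $\tilde F^\nu$ with $|\nu|\le D$ span a $K((z))$-space of dimension at most $(s+1)^D(\kappa mD+1)^k$.

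Fix $D=(d+1)(k+3)$ and take $m=\lfloor N^{1/(D(d+3))}\rfloor$. Since $m^D/D!\le T\le(m+1)^D$, Corollary~\ref{cor:rank} applies for large $N$ and gives
\[
(s+1)^D>\frac{T^{1/(d+1)}}{CmD\,(\kappa mD+1)^k\log T}\gg\frac{m^2}{\log m},
\]
with an implied constant independent of $N$. Hence $s+1\ge m^{1/D}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
If $F_c$ were differentially algebraic, we could take $U=1$ and $V=-F_c$ in Theorem~\ref{thm:dimension}. But then $UF_c+V=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ribbons}]
The series $F_A$ and $F_B$ are of the form $F_c$, and $Y$ and $Y^\star$ are non-zero and differentially algebraic. Apply Theorem~\ref{thm:dimension} to $F_A$ and $F_B$, to the series \eqref{eq:ribbons} and their starred versions, and to \eqref{eq:hooks}. In the last case the factor of $F_B$ is $z^{-2}Y$ times a non-zero Laurent polynomial.
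\end{proof}

\section{Stairs}

For stairs we prove the following statement, which contains both parts of Theorem~\ref{thm:stairs}.

\begin{thm}\label{thm:measure}
Let $K\subset\C$ be a number field, let $N$ be large in terms of $K$, and let $\sigma$ be large in terms of $K$ and $N$. Suppose that $I\subset\{1,\dots,N\}$ has at least $N-s_N$ elements. Then every family $(\alpha_n)_{n\in I}$ in $K$ of size at most $\sigma$ satisfies
\[
\max_{n\in I}|Z(n)-\alpha_n|>e^{-N^3\sigma}.
\]
\end{thm}

The link with Theorem~\ref{thm:key} is a continued fraction. Put $Z(0)=Z(-1)=Z(-2)=1$ and
\begin{equation}\label{eq:gamma}
\gamma_n=\frac{Z(n+1)Z(n-2)}{Z(n)Z(n-1)}\qquad(n\ge0).
\end{equation}
The Hankel determinants \eqref{eq:hankel} are positive. By the determinant formulas for Stieltjes continued fractions (see \cite{Wall}), the $\gamma_n$ are therefore the coefficients of the continued fraction of $\sum_nB(n)u^n$. Since $F_B(z)=z^2\sum_nB(n)(4z^4)^n$, this means that
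\begin{equation}\label{eq:cf}
F_B(z)\equiv\cC(\gamma;z):=
\cfrac{\gamma_0z^2}{1-\cfrac{4\gamma_1z^4}{1-\cfrac{4\gamma_2z^4}{\genfrac{}{}{0pt}{0}{\ddots\qquad}{\qquad1-4\gamma_{N-1}z^4}}}}\pmod{z^{4N+2}} .
\end{equation}

\begin{example}
The first coefficients are
\[
\gamma_0=\zeta(3),\qquad4\gamma_1=\frac{\zeta(7)}{\zeta(3)},\qquad4\gamma_2=\frac{\zeta(3)\zeta(11)-\zeta(7)^2}{\zeta(3)\zeta(7)} .
\]
Suppose that all but finitely many $Z(n)$ were rational. Then a tail of the infinite continued fraction would lie in $\Q[[z]]$, and $F_B$ would lie in $\FF$. So Theorem~\ref{thm:holder} already shows that infinitely many $Z(n)$ are irrational.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
We may assume that $\sqrt{-1}\in K$. We will apply Theorem~\ref{thm:key} to $F=F_B$, for which $d=2$, with
\[
m=\Bigl\lfloor\frac{\log N}{12\log\log N}\Bigr\rfloor,\qquad D=m^2 .
\]
Then $m^m\le T\le(D+1)^m\le m^{3m}$, and hence $M=T^4\le N$.

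Suppose that $|Z(n)-\alpha_n|\le e^{-N^3\sigma}$ for all $n\in I$. Put $\alpha_n=Z(n)$ for the other $n$ with $-2\le n\le N$. All $\alpha_n$ are non-zero when $\sigma$ is large. Define $\tilde\gamma_0,\dots,\tilde\gamma_{N-1}$ by \eqref{eq:gamma} with $\alpha_n$ in place of $Z(n)$, and put $\tilde F=\cC(\tilde\gamma;z)$. Call $n$ \emph{exceptional} if one of $n-2,\dots,n+1$ lies in $\{1,\dots,N\}\setminus I$. The number $k$ of exceptional indices is at most $4s_N$. The remaining $\tilde\gamma_n$ lie in $K$ and form a family of size $O_K(N\sigma)$.

For the moment regard the $\gamma_n$ as indeterminates. Then $\cC=\cP/\cQ$, where $\cP$ and $\cQ$ are polynomials over $\Z$ in $\gamma_0z^2,\gamma_1z^4,\dots,\gamma_{N-1}z^4$ of degree at most $1$ in each, and $\cQ$ has constant term $1$. Hence $\cQ^{p+1}\cC^{(p)}$ is a polynomial of degree at most $p+1$ in each $\gamma_n$. For $|\nu|\le D$ it follows that $\cQ^{mD}\cC^\nu$ is a polynomial of degree at most $mD$ in each $\gamma_n$. Denote the exceptional indeterminates by $\theta=(\theta_1,\dots,\theta_k)$, and write
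\[
\cQ^{mD}\cC^\nu=\sum_{a\in\{0,\dots,mD\}^k}\cP_{\nu,a}\,\theta^a ,
\]
where the $\cP_{\nu,a}$ are polynomials over $\Z$ in $z$ and the non-exceptional $\gamma_n$. We have $\cP_{0,0}\equiv1\pmod z$. Define
\[
b_0=1,\qquad g_{\nu,0}=\frac{\cP_{\nu,0}}{\cP_{0,0}},\qquad\text{and}\qquad
b_a=\frac{\theta^a}{\cQ^{mD}},\qquad g_{\nu,a}=\cP_{\nu,a}-g_{\nu,0}\cP_{0,a}\quad(a\ne0).
\]
From $\sum_a\cP_{0,a}\theta^a=\cQ^{mD}$ we get $\cC^\nu=\sum_ag_{\nu,a}b_a$. Now substitute $\gamma=\tilde\gamma$. We check the hypotheses of Theorem~\ref{thm:key}, with $a=0$ in the role of $l=1$.

The number of indices $a$ is $t=(m^3+1)^k$. For large $N$ we have $s_N\le m/41$, so $t\le m^{(12/41+o(1))m}$. Since $12/41<1/3$ and $T^{1/3}\ge m^{m/3}$, the inequality \eqref{eq:cond} holds for large $N$. Condition i) holds by construction.

In $\cP$ and $\cQ$ every $\gamma_n$ is accompanied by a factor $z^2$ at least, and each $\cC^\nu$ involves at most $mD\le M$ differentiations. So the first $M$ coefficients of $g_{\nu,a}$ are polynomials over $\Z$, of total degree at most $2M$, in the non-exceptional $\tilde\gamma_n$. These polynomials do not depend on $\sigma$. Hence ii) holds for large $\sigma$ with $h=\lceil C_3MN\sigma\rceil$, where $C_3$ depends only on $K$.

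Finally, the coefficients of $\cC^\nu$ are polynomials in the $\gamma_n$. By \eqref{eq:cf} and $M+m\le4N+2$, the first $M$ coefficients of $F_B^\nu-\tilde F^\nu$ are $O_N(e^{-N^3\sigma})$. We have $Th\le2C_3N^{9/4}\sigma$, so iii) holds when $N$ and then $\sigma$ are large. This contradicts Theorem~\ref{thm:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stairs}]
If i) fails, take $I=\{n\le N\mid Z(n)\in K\}$ and $\alpha_n=Z(n)$. This fixed family has size at most $\sigma$ for all large $\sigma$, which contradicts Theorem~\ref{thm:measure}.

For ii), suppose that $|Z(n)-p_n/q|\le q^{-N^3}$ for all $n\in I$. The family $(p_n/q)$ then has size at most $\sigma=\log q+O_N(1)$, and the errors are $O_N(e^{-N^3\sigma})$. The proof of Theorem~\ref{thm:measure} uses only this last bound, so it again gives a contradiction when $q$ is large.
\end{proof}

\section{Further shapes, remarks and open questions}

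We close with what the method does not give.

\medskip\noindent\textbf{Individual stairs:}
Every $Z(N)$ should be transcendental. Theorem~\ref{thm:stairs} falls far short of this: it names no particular $N$, and its count is only logarithmic. The reason is that $k$ exceptional coefficients of the continued fraction lead to a rank $t$ which is exponential in $k$. We have not tried to optimize the constant $500$ or the exponent $N^3$. The exponent $\varepsilon$ in Theorem~\ref{thm:ribbons} is small, and for the set of all odd zeta values it does not improve on \cite{Fischler,FLSZ}.

\medskip\noindent\textbf{Squares and anti-stairs:}
These shapes involve both $\zeta(4n+1)$ and $\zeta(4n+3)$. It is natural to ask whether $F_A$, $F_B$ and all their derivatives are jointly algebraically independent over $\FF$. Theorem~\ref{thm:holder} treats each non-zero $\overline\Q$-linear combination of the two series. A general relation between them, however, would still leave a rank of about $T^{1/2}$ among $T$ monomials, while our argument needs the rank to be below $T^{1/3}$.

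\medskip\noindent\textbf{Other entries:}
For the entries $1$ and $2$, the ribbons analogous to $A(n)$ equal $3\zeta(3n+1)$ by \cite[Section 5]{BY}, so Theorem~\ref{thm:holder} applies to their generating series. The stairs with these entries are Hankel determinants in the analogues of $B(n)$. We do not know a substitute for \eqref{eq:eta} in that case.

\begin{thebibliography}{99}
\bibitem{Apery} R.~Ap\'ery, \emph{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$}, Ast\'erisque \textbf{61} (1979), 11--13.
\bibitem{BC} H.~Bachmann and S.~Charlton, \emph{Generalized Jacobi--Trudi determinants and evaluations of Schur multiple zeta values}, European J. Combin. \textbf{87} (2020); arXiv:1908.05061.
\bibitem{BY} H.~Bachmann and Y.~Yamasaki, \emph{Checkerboard style Schur multiple zeta values and odd single zeta values}, Math. Z. \textbf{290} (2018), 1173--1197; arXiv:1711.04746.
\bibitem{BR} K.~Ball and T.~Rivoal, \emph{Irrationalit\'e d'une infinit\'e de valeurs de la fonction z\^eta aux entiers impairs}, Invent. Math. \textbf{146} (2001), 193--207.
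\bibitem{BB} D.~Bowman and D.~M.~Bradley, \emph{Resolution of some open problems concerning multiple zeta evaluations of arbitrary depth}, Compositio Math. \textbf{139} (2003), 85--100.
\bibitem{Fauzan} A.~Fauzan, \emph{$\zeta(5)$ is irrational}, preprint (2026), doi:10.5281/zenodo.22826419.
\bibitem{Fischler} S.~Fischler, \emph{Linear independence of odd zeta values using Siegel's lemma}, arXiv:2109.10136.
\bibitem{FLSZ} S.~Fischler, L.~Lai, J.~Sprang and W.~Zudilin, \emph{Many more odd zeta values are irrational}, arXiv:2611.16156.
\bibitem{HZ} A.~Haynes and W.~Zudilin, \emph{Hankel determinants of zeta values}, SIGMA \textbf{11} (2015), 101.
\bibitem{Holder} O.~H\"older, \emph{Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen}, Math. Ann. \textbf{28} (1887), 1--13.
\bibitem{Monien} H.~Monien, \emph{Hankel determinants of Dirichlet series}, arXiv:0901.1883.
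\bibitem{NPY} M.~Nakasuji, O.~Phuksuwan and Y.~Yamasaki, \emph{On Schur multiple zeta functions: a combinatoric generalization of multiple zeta functions}, Adv. Math. \textbf{333} (2018), 570--619.
\bibitem{Philippon} P.~Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114} (1986), 355--383.
\bibitem{Waldschmidt} M.~Waldschmidt, \emph{Diophantine approximation on linear algebraic groups}, Grundlehren Math. Wiss. \textbf{326}, Springer, 2000.
\bibitem{Wall} H.~S.~Wall, \emph{Analytic theory of continued fractions}, Van Nostrand, 1948.
\bibitem{Xiang} Li Xiang, \emph{Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values}, arXiv:2612.21001.
\end{thebibliography}

\end{document}
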